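\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\brd}{\mathfrak{b}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\forw}{\mathsf{forw}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\LTL}{\textsf{LTL}}
\newcommand{\LTLf}{\textsf{LTLf}}
\newcommand{\PTIME}{\textsc{ptime}}
\newcommand{\PSPACE}{\textsc{pspace}}
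\newcommand{\EXPTIME}{\textsc{exptime}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1.}}

\title[Liveness of Symmetric-Broadcast Systems]{Liveness of Symmetric-Broadcast Systems: A Short Proof by Cycle Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider systems of arbitrarily many identical processes that communicate by rendezvous and symmetric broadcast (RB-systems). Aminof, Rubin, Spegni and Zuleger proved that parameterized model checking of these systems against \LTL{} and B\"uchi specifications is in \EXPTIME. Their proof classifies edges into several types, builds an automaton with a boundedness counter for the set of all executions, and develops a reachability theory for continuous vector systems.

We give a short, self-contained proof that needs none of these. Every process runs its own copy of the automaton for the negated specification. A violation then amounts to a cycle, not necessarily reachable, through a marked transition of a single net of exponential size. Such a cycle can be detected in time polynomial in the net, by an elementary pumping argument from Petri net theory.
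\end{abstract}

\maketitle

\section{Introduction}

We revisit the parameterized model-checking problem (PMCP) for \emph{RB-systems}. Such a system consists of $n$ copies of a finite process template, with no controller. In one step, either $k$ processes take part in a rendezvous, or all processes move together in a \emph{symmetric broadcast}, which models a tick of a discrete clock. The PMCP asks whether the behavior of a process satisfies a given specification for every $n$.

The main theorem of Aminof, Rubin, Spegni and Zuleger~\cite{ARSZ25} places this problem in \EXPTIME{} for liveness specifications, given in \LTL{} or by nondeterministic B\"uchi automata (NBW). We derive it, in the same generality, from two statements:
\begin{enumerate}
\item A specification is violated iff some cycle of a certain net of exponential size uses a marked transition (Theorem~\ref{thm:reduction}).
\item In any net, one can decide in polynomial time whether some cycle uses a given transition (Theorem~\ref{thm:cycle}).
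\end{enumerate}
The only results we import for this are the standard constructions of B\"uchi automata and the polynomial-time solvability of linear programs. For completeness, Section~\ref{sec:safety} also proves the companion theorem of~\cite{ARSZ25}, that the PMCP for safety specifications is \PSPACE-complete. That subsection follows the original argument and is not used elsewhere.

\subsection{Techniques}
The proof in~\cite{ARSZ25} first describes \emph{all} infinite executions of a process, and only then brings in the specification. This set need not be $\omega$-regular. Describing it takes a B-automaton, a classification of edges by how often they can recur between broadcasts, and a schedule by which groups of helpers escort a process along an arbitrary accepted word.

Model checking needs only \emph{one} bad execution. We therefore bring in the specification before looking for cycles. We unwind the template into \emph{layers}, the sets of states that can be occupied after $0,1,2,\dots$ broadcasts, and then give each process a copy of the automaton for bad executions. If a cycle of this product passes through an accepting state, then, when we repeat it, some process accepts by the pigeonhole principle. No process has to be escorted. Only the accepting process needs to reach its automaton state correctly; for all others we erase that component. This is also why we can form the product after unwinding, and so avoid a second exponential.

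The second simplification is that the cycle search ignores the layers. The algorithm of~\cite{ARSZ25} looks for a cycle that carries the whole population once around the lasso of layers, and solves linked continuous reachability problems, one for each layer. We allow a cycle to populate many layers at once. One broadcast is then enough, and one flow equation describes the cycle. We recover a genuine run by keeping the processes that share a layer with the accepting process.

\subsection{Related Work}
Decidability of liveness for RB-systems was first shown in~\cite{ARZS15}, and the \EXPTIME{} bound is from the journal version~\cite{ARSZ25}. Both go through B-automata and edge types, and we know of no other proof. From these papers we take the unwinding, the idea of loading a layer with processes, and the use of cycles up to renaming of processes. Running several parts of a cycle side by side also appears there, in the Spiral Lemma.

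For rendezvous without broadcast, saturation and linear programming go back to German and Sistla~\cite{GS92}. Chini, Meyer and Saivasan~\cite{CMS19} split liveness into reachability and polynomial-time cycle detection in a different parameterized model.

The algorithm of Section~\ref{sec:cycles} repeatedly deletes transitions that fail a flow test, a forward test or a backward test. Fraca and Haddad~\cite{FH15} use this scheme for continuous Petri nets, and~\cite{ARSZ25} adapts it from them. Drewes and Leroux~\cite{DL15} use it to find the transitions of a Petri net that occur on a path from the zero marking to itself. The pumping in Lemma~\ref{lem:stable} is theirs, with the two sides of a broadcast in place of the zero marking. Our contribution is the reduction in Theorem~\ref{thm:reduction}, together with the observation that this elementary argument settles all that remains.

\section{Definitions and Preliminaries}

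Let $\Nat=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. Vectors are compared pointwise, and $\supp(u)$ is the set of coordinates at which $u$ is nonzero. \emph{Exponential} means $2^{p(\ell)}$, for a polynomial $p$ and input size $\ell$.

Specifications are sets of words over $2^{\AP}$, for a finite set $\AP$ of atoms. We write an NBW as $\tup{Q,Q_0,\delta,G}$, where $Q_0$ is the set of initial states and $\delta(q,\sigma)\subseteq Q$. A run is accepting if it visits $G$ infinitely often. For finite words we use nondeterministic finite automata (NFW) and \LTL{} over finite traces (\LTLf).

\begin{fact}[\cite{VW94,Saf88}]\label{fact:nbw}
Given an \LTL{} formula or an NBW that defines a set $W$, one can construct in exponential time an NBW for the complement of $W$.
\end{fact}

\begin{fact}[\cite{Kha79}]\label{fact:lp}
One can decide in polynomial time whether a system of linear equations and non-strict inequalities with integer coefficients has a rational solution.
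\end{fact}

\section{Parameterized Systems}

\subsection{RB-systems}
Let $k\geq1$ be the number of participants in a rendezvous; it may be part of the input. An \emph{RB-template} $P$ has a finite set $S$ of states, initial states $I\subseteq S$, a labeling $\lambda:S\to2^{\AP}$, and a finite set $R$ of labeled edges. An edge label is either the broadcast symbol $\brd$ or a symbol $a_j$, where $a$ is an action and $j\in[k]$. Every state has an outgoing $\brd$-edge. In a rendezvous on $a$, some $k$ processes take edges labeled $a_1,\dots,a_k$, respectively. It is convenient to list these combinations explicitly.

\begin{definition}[\bf Net]
A \emph{net} is a tuple $N=\tup{S,I,M,B}$, where $S$ is a finite set of states and $I\subseteq S$. An \emph{edge} is a pair of states, its \emph{source} and its \emph{target}. The set $M$ consists of $k$-tuples of edges, called \emph{moves}, and the set $B$ consists of edges, called \emph{broadcast edges}. The \emph{transitions} are the members of the disjoint union of $M$ and $B$.

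The \emph{configurations} of the system $N^n$, for $n\geq1$, assign a state to each process in $[n]$. A \emph{step} has one of two forms:
\begin{itemize}
\item \emph{(move)} $k$ distinct processes take the $k$ edges of a move, and the others stay put;
\item \emph{(broadcast)} every process takes a broadcast edge.
\end{itemize}
A \emph{path} is a finite or infinite sequence of consecutive steps. A \emph{run} is a path that starts with all processes in $I$.
\end{definition}

We view a template $P$ as a net. Its broadcast edges are the $\brd$-edges, and its moves are the tuples of edges labeled $a_1,\dots,a_k$ for some action $a$. Then $P^n$ is the RB-system of~\cite{ARSZ25}. There are at most $|R|^k$ moves, and none if $k>|R|$, so their number is at most exponential.

\subsection{Executions and the Parameterized Model-Checking Problem}
The \emph{track} of a process in a run lists its initial state and then the state it enters in each step in which it takes part. An \emph{execution} of $P$ is the image under $\lambda$ of the track of process~$1$ in a run of some $P^n$. A \emph{walk} of a net is a sequence of states that starts in $I$ and in which each two consecutive states form a broadcast edge or an edge of some move. Every track is a walk, but not conversely.

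\begin{definition}[\bf PMCP]
Given an RB-template $P$ and a specification of a set $W$ of infinite (resp.\ finite) words, decide whether $W$ contains every infinite (resp.\ finite) execution of $P$.
\end{definition}

The following is the main theorem.

\begin{theorem}[\cite{ARSZ25}]\label{thm:main}
For specifications of infinite executions given as \LTL{} formulas or NBW, the PMCP of RB-systems is in \EXPTIME.
\end{theorem}

\subsection{Counting Processes}
When names do not matter, we replace a configuration by the vector in $\Nat^S$ that counts the processes in each state. For a transition $t$, let $\pre(t),\post(t)\in\Nat^S$ count its sources and its targets. Put $\Delta(t)=\post(t)-\pre(t)$, and extend $\Delta$ additively to words. A move $t$ leads from any $u\geq\pre(t)$ to $u+\Delta(t)$. We write $u\xrightarrow{\alpha}v$ if the word of moves $\alpha$ leads from $u$ to $v$. A broadcast in which $y(e)$ processes take the edge $e$ leads from $\sum_e y(e)\pre(e)$ to $\sum_e y(e)\post(e)$.

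A path of vectors can be followed by named processes from any configuration with the right counts. A \emph{cycle} is a nonempty path of vectors that ends where it starts; it need not be reachable from an initial configuration. Two properties of moves are immediate:
\begin{itemize}
\item[(A)] If $u\xrightarrow{\alpha}v$, then $u+w\xrightarrow{\alpha}v+w$ for all $w\in\Nat^S$. Hence $mu\xrightarrow{\alpha^m}mv$ for all $m\in\Nat$.
\item[(B)] A word $\alpha$ can be executed from any vector that is at least $k|\alpha|$ on all sources of its moves.
\end{itemize}

For a set $T$ of moves and $X\subseteq S$, let $\sat_T(X)$ be the least superset of $X$ that contains the targets of a move in $T$ whenever it contains all its sources. This set is monotone in $T$ and $X$, and is computable in polynomial time.

\begin{lemma}[Saturation]\label{lem:sat}
Let $T$ be a set of moves and let $X\subseteq S$.
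\begin{enumerate}
\item If $\supp(u)\subseteq X$ and $u\xrightarrow{\alpha}v$ with $\alpha\in T^*$, then $\supp(v)\subseteq\sat_T(X)$.
\item There are such $u,\alpha,v$ with $\supp(v)=\sat_T(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows by induction on $\alpha$. For (2), start with the empty word and with $u=v$ the indicator vector of $X$. Suppose some $t\in T$ has all its sources, but not all its targets, in $\supp(v)$. By (A), the word $\alpha^{k+1}t$ leads from $(k+1)u$ to a vector that is at least $v+\post(t)$, and so has larger support than $v$. Repeat until there is no such $t$.
\end{proof}

\section{Unwinding and Finite Executions}

\subsection{The Reachability-Unwinding}
Fix an RB-template, viewed as a net $P=\tup{S,I,M,B}$. Define
\[
\nxt(L)=\sat_M\bigl(\{s' : (s,s')\in B,\ s\in L\}\bigr),\qquad
L_0=\sat_M(I),\qquad L_{i+1}=\nxt(L_i).
\]
The sets $L_i$ are the \emph{layers}. There are at most $2^{|S|}$ distinct layers, and we find them all by iterating $\nxt$ until one repeats.

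\begin{definition}[\bf Unwinding]
The states of the net $U$ are the pairs $(s,L)$, where $L$ is a layer and $s\in L$. Such a state has label $\lambda(s)$, and is initial if $s\in I$ and $L=L_0$. For each layer $L$, the net $U$ has
\begin{itemize}
\item every move of $P$ whose sources lie in $L$, with $L$ attached to all its sources and targets;
\item the broadcast edge from $(s,L)$ to $(s',\nxt(L))$, for every $(s,s')\in B$ with $s\in L$.
\end{itemize}
\end{definition}

\begin{lemma}[Lifting]\label{lem:lift}
A run of $P^n$ becomes a run of $U^n$ if we attach $L_i$ to the states of all processes whenever exactly $i$ broadcasts have occurred.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sat}(1) and induction on $i$, all these states lie in $L_i$.
\end{proof}

\begin{lemma}[Loading]\label{lem:load}
Let $w$ be a finite walk of $U$ that ends in the layer $L$, and let $m\in\Nat$. Some $P^n$ has a finite run in which the track of process~$1$ is the projection of $w$ to $S$, and at whose end each state of $L$ holds at least $m$ other processes.
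\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sat}(2) and (A), for each $X\subseteq S$ there is a vector $u_X$ with support in $X$ from which moves lead to at least $m$ processes in every state of $\sat_M(X)$. We use induction on $w$, for all $m$ at once. If $w$ is a single state, start process~$1$ there, start the others according to $u_I$, and execute these moves.

Suppose the last edge of $w$ belongs to a move. All sources of that move lie in $L$. Take the run for the shorter walk, with $m+k$ in place of $m$, and let process~$1$ execute the move with $k-1$ partners.

Otherwise the last edge is a broadcast edge from a layer $K$, and $L=\sat_M(X)$, where $X$ is the set of broadcast successors of $K$. Take the run for the shorter walk, with $\sum_s u_X(s)$ in place of $m$. Now broadcast: process~$1$ takes its edge, $u_X(s)$ other processes enter each $s\in X$, and the rest take arbitrary broadcast edges. Then execute the moves for $u_X$.
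\end{proof}

\subsection{Solving PMCP for Specifications over Finite Executions}\label{sec:safety}
A reader interested only in Theorem~\ref{thm:main} can skip this subsection.

\begin{theorem}[\cite{ARSZ25}]
Let $k\geq2$. For specifications of finite executions given as NFW or \LTLf{} formulas, the PMCP of RB-systems is \PSPACE-complete. It remains so for a suitable fixed specification, and for a suitable fixed template.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:lift} and~\ref{lem:load}, the finite executions are the labelings of the finite walks of $U$. Guess a violating walk, storing only its current state $(s,L)$. For an NFW, also store the set of states it has reached. For a formula, guess a run of the NFW for its negation, which can be explored in polynomial space~\cite{DV13}. Savitch's theorem gives the upper bound.

For a fixed specification, take a deterministic machine that decides a \PSPACE-complete language in polynomial space and idles after halting. Given an input, describe a machine configuration by one \emph{head state} (control state and position) and one \emph{cell state} (position and symbol) per cell. The template has these states, a primed copy of each, and a sink. Its initial states describe the initial configuration. For each head state $\eta$ and cell state $\kappa$ it has one action with a single move. If their positions differ, the move consists of $(\eta,\eta)$ and $(\kappa,\kappa')$. Otherwise it takes $\eta$ and $\kappa$ to the primed copies of their updates under one machine step, and is omitted if that step leaves the tape. For $k>2$, pad each move with edges $(\eta,\eta)$. A broadcast removes primes and sends all unprimed states to the sink.

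By induction, $L_i$ consists, apart from the sink, of the description of the $i$-th configuration and the primed description of the next one. Let the atom $\mathit{acc}$ label the accepting head states. By Lemmas~\ref{lem:lift} and~\ref{lem:load} and the symmetry of processes, ``never $\mathit{acc}$'' holds iff the machine rejects.

For a fixed template, take the subsets of a two-element set $\AP$ as states, each initial and labeled by itself, with all possible broadcast edges. Every nonempty word is an execution, so the PMCP expresses NFW universality and \LTLf{} validity. Both are \PSPACE-hard~\cite{GJ79,DV13}, and stay so over two atoms when letters are coded by blocks.
\end{proof}

\section{Solving PMCP for Specifications over Infinite Executions}

Fix a template $P$ and a specification. By Fact~\ref{fact:nbw}, we have an NBW $\A=\tup{Q,Q_0,\delta,G}$ for the words that violate the specification. After adding a rejecting sink, we may assume that $Q_0$ and all the sets $\delta(q,\sigma)$ are nonempty. We give every process of $U$ its own copy of $\A$.

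\begin{definition}[\bf Product]
The states of the net $N$ are the pairs $(z,q)$, where $z$ is a state of $U$ and $q\in Q$. Such a state is initial if $z$ and $q$ are. A \emph{copy} of an edge $(z,z')$ is an edge from $(z,q)$ to $(z',q')$ with $q'\in\delta(q,\lambda(z))$. The broadcast edges of $N$ are the copies of those of $U$. The moves of $N$ arise from the moves of $U$ by replacing each of the $k$ edges by any of its copies.

A state $(z,q)$ is \emph{marked} if $q\in G$ and some finite walk of $N$ ends in $(z,q)$. A transition is \emph{marked} if one of its sources is.
\end{definition}

\begin{theorem}\label{thm:reduction}
The automaton $\A$ accepts some infinite execution of $P$ iff some cycle of $N$ uses a marked transition.
\end{theorem}

\begin{proof}
For the `only if' direction, take a run of $P^n$ that yields an accepted execution, and lift it to $U^n$ by Lemma~\ref{lem:lift}. Annotate the track of each process with a run of $\A$ on its labeling, choosing an accepting run for process~$1$. This gives a run of $N^n$ in which process~$1$ leaves a marked state infinitely often. As $N^n$ is finite, some configuration recurs infinitely often. Two of its occurrences enclose a use of a marked transition, and so delimit the required cycle.

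For the `if' direction, repeat the cycle forever. This gives an infinite path $\pi$ of some $N^n$, not necessarily a run, that uses marked transitions infinitely often. Hence some process, say process~$1$, leaves a marked state infinitely often.

The processes of $\pi$ may lie in different layers. At each point of $\pi$, let $H$ be the set of processes in the same layer as process~$1$. A move changes no layer, and a broadcast applies the function $\nxt$ to all layers. So $H$ never shrinks, and is eventually constant. By dropping a prefix of $\pi$, we may assume that $H$ is constant and that process~$1$ starts in a marked state $((s,L),q)$.

The participants of a move share a layer, so either all or none of them belong to $H$. Delete the processes outside $H$ together with their moves, and project all states to $S$. What remains is a path $\pi'$ of $P^{|H|}$ that starts with all processes in states of $L$, and with process~$1$ in $s$.

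By the definition of marking, some walk $w$ of $N$ ends in $((s,L),q)$. Apply Lemma~\ref{lem:load} to the projection of $w$ to $U$, with $m=|H|$. The resulting run ends with process~$1$ in $s$ and with enough other processes to start $\pi'$. Continue it with $\pi'$. The surplus processes join no further move and take arbitrary edges at each broadcast, which is possible because every state of $P$ has a broadcast edge.

In this run, the track of process~$1$ is the projection to $S$ of an infinite walk of $N$, namely $w$ followed by the states that process~$1$ enters in $\pi$. The $Q$-components of this walk form a run of $\A$ on the execution, and they visit $G$ infinitely often.
\end{proof}

The next section shows how to find the required cycle (Theorem~\ref{thm:cycle}). Given that, the main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The net $N$ has at most $2^{|S|}|S||Q|$ states, at most $2^{|S|}|R||Q|^2$ broadcast edges, and at most $2^{|S|}(|R||Q|^2)^k$ moves. It has no moves if $k>|R|$. Since $|Q|$ is at most exponential, we can construct $N$ in exponential time. Find its marked states by graph search, and apply Theorem~\ref{thm:cycle} to each marked transition. By Theorem~\ref{thm:reduction}, the specification holds iff all answers are negative.
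\end{proof}

\section{Deciding the Existence of Cycles}\label{sec:cycles}

In this section $N=\tup{S,I,M,B}$ is an arbitrary net, with its transitions listed explicitly.

\begin{theorem}\label{thm:cycle}
Given a net and a transition $t$, one can decide in \PTIME{} whether some cycle uses $t$.
\end{theorem}

A \emph{flow} on a set $T$ of transitions is a vector $x\in\Nat^T$ with $\sum_{t\in T}x(t)\Delta(t)=0$. Counting how often a cycle uses each transition gives a flow; here a broadcast edge counts once for each process that takes it. Rational solutions can be scaled to integers, so by Fact~\ref{fact:lp} we can test in polynomial time whether some flow on $T$ has $x(t)\geq1$.

\head{Cycles without broadcasts}
Such a cycle through a move $t$ exists iff some flow $x$ on $M$ is positive at $t$. Indeed, given $x$, list each move $t'$ exactly $x(t')$ times. The resulting word has effect zero, and by (B) it can be executed from any large enough vector.

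\head{Cycles with broadcasts}
A broadcast involves every process, so spare processes are no longer harmless, and a flow is not enough.

\begin{example}
Take states $p,q,\bot$, the single move $t=((p,q),(p,p))$, and the broadcast edges $(q,p)$, $(p,\bot)$ and $(\bot,\bot)$. Weight $1$ on $t$ and on $(q,p)$ is a flow. But $t$ always leaves a process in $p$, which the next broadcast sends to $\bot$ for good. So no cycle uses $t$.
\end{example}

We must also ask that the states in use can be filled after a broadcast and emptied before one. For a set $T$ of transitions, write $T_M=T\cap M$ and $T_B=T\cap B$. Let $T_M^{-1}$ consist of the moves of $T_M$ with all their edges reversed, and put
\[
\forw(T)=\sat_{T_M}(\text{targets of }T_B),\qquad
\back(T)=\sat_{T_M^{-1}}(\text{sources of }T_B).
\]

\begin{definition}[\bf Stable Set]
A set $T$ of transitions \emph{sustains} $t\in T$ if
\begin{enumerate}
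\item[(i)] some flow on $T$ is positive at $t$, and
\item[(ii)] all sources and targets of $t$ lie in $\forw(T)\cap\back(T)$.
\end{enumerate}
The set $T$ is \emph{stable} if it sustains all its members.
\end{definition}

\begin{lemma}\label{lem:stable}
A transition is used by a cycle with a broadcast iff it belongs to a stable set.
\end{lemma}

\begin{proof}
For the `only if' direction, let $T$ be the set of transitions used by such a cycle. Counting uses gives (i). Every vector on the cycle is obtained by moves in $T_M$ from the result of a broadcast, possibly after wrapping around the cycle. By Lemma~\ref{lem:sat}(1), its support lies in $\forw(T)$. The same argument on the reversed cycle puts its support in $\back(T)$. Each source and target of a member of $T$ is occupied somewhere on the cycle, so (ii) holds.

For the `if' direction, let $T$ be stable and nonempty, and let $V$ be the set of sources and targets of its members. By (ii) and Lemma~\ref{lem:sat}(2), applied to $T_M$ and to $T_M^{-1}$, there are words $\alpha,\beta\in T_M^*$ and vectors with
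\[
u_0\xrightarrow{\alpha}u_1\qquad\text{and}\qquad v_1\xrightarrow{\beta}v_0,
\]
where $\supp(u_0)$ consists of targets of $T_B$, $\supp(v_0)$ consists of sources of $T_B$, and $u_1,v_1$ are positive on $V$.

Adding the flows given by (i) yields a flow $x$ that is positive on all of $T$. Put
\[
c=\sum_{e\in T_B}x(e)\post(e),\qquad d=\sum_{e\in T_B}x(e)\pre(e),
\]
so that one broadcast leads from $d$ to $c$. After multiplying $x$ by a large integer, we have $c\geq u_0$ and $d\geq v_0$, and each $t\in T_M$ occurs at most $x(t)$ times in $\alpha\beta$. Choose $\gamma\in T_M^*$ such that each $t\in T_M$ occurs exactly $x(t)$ times in $\alpha\gamma\beta$. Since $x$ is a flow, $\Delta(\alpha\gamma\beta)=d-c$.

The vectors $u=c-u_0+u_1$ and $v=d-v_0+v_1$ lie in $\Nat^S$ and are positive on $V$. By (A), we have $c\xrightarrow{\alpha}u$ and $v\xrightarrow{\beta}d$, and therefore $\Delta(\gamma)=v-u$. Let $m=k|\gamma|+1$. For $0\leq j<m$, the vector $(m-j)u+jv$ is at least $m$ on $V$. By (B), the word $\gamma$ can be executed from it, and leads to $(m-j-1)u+(j+1)v$. Together with (A), this gives
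\[
mc\xrightarrow{\ \alpha^m\ }mu\xrightarrow{\ \gamma^m\ }mv\xrightarrow{\ \beta^m\ }md\xrightarrow{\ \text{broadcast}\ }mc .
\]
This cycle uses each $t\in T$ exactly $m\,x(t)>0$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Cycles without broadcasts were handled above. For the others, start with the set $T$ of all transitions, and as long as $T$ has a member that it does not sustain, delete that member. This takes quadratically many tests, each in polynomial time, and ends with a stable set.

If a subset of $T$ sustains a transition, then so does $T$, because flows extend by zeros and $\sat$ is monotone. Hence no member of any stable set is ever deleted, and the final set is the union of all stable sets. By Lemma~\ref{lem:stable}, it consists of exactly the transitions used by cycles with a broadcast.
\end{proof}

\section{Conclusion}

The \EXPTIME{} bound for liveness of RB-systems follows from one product construction and one cycle test. It applies to discrete-timed networks through the truncation of clocks in~\cite[Section~4]{ARSZ25}, a step that our proof leaves unchanged.

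The longer route of~\cite{ARSZ25} also yields an exact description of the set of infinite executions by a B-automaton. We do not recover that description; the point of our proof is that the main theorem does not depend on it. We also do not improve the bound, and so leave the gap between \PSPACE{} and \EXPTIME{} as it stands in~\cite{ARSZ25}.

\end{document}
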